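\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nms}[1]{\| #1 \|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Discrete restriction and non-uniqueness]{Discrete restriction and non-uniqueness for a mass-critical Schr\"odinger system on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using near-extremizers for discrete restriction to the parabola, we show that an arbitrarily small Hamiltonian perturbation of the defocusing quintic Schr\"odinger system on the circle has non-unique solutions in $C_tL^2_x\cap L^6_{t,x}$. The solutions are strong limits of smooth ones. The exact threshold for small data well-posedness is the Fourier weight $(\log |n|)^{1/4}$.
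\end{abstract}

\maketitle

\section{Introduction}
Let $\T=\R/2\pi\Z$, with its probability measure, and write $K(M)$ for the least constant in
\[
\nms{\sum_{n=1}^M a_ne^{i(nx-n^2t)}}_{L^6(\T^2)}\le K(M)(\sum_{n=1}^M|a_n|^2)^{1/2}.
\]
Bourgain \cite{Bourgain93} proved that $(\log M)^{1/6}\lsm K(M)\lsm_\delta M^\delta$ for all $\delta>0$. From the upper bound he deduced that the quintic Schr\"odinger equation on $\T$ is locally well-posed in every Sobolev space of positive order. His argument applies equally to quintic systems. Guth, Maldague and Wang \cite{GMW} bounded $K(M)$ by a power of $\log M$, and Guo, Li and Yung \cite{GLY} lowered the power to $2+\delta$. By recent work of Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and of Li and Yung \cite{LY} (see also \cite{DG}), we now know that
\begin{equation}\label{sharpK}
K(M)\sim(\log M)^{1/6}\qquad (M\ge 2).
\end{equation}

This leaves the question of what the logarithm does to the nonlinear problem in the critical space $L^2$. On the real line there is no logarithm. There, quintic systems are locally well-posed in $L^2$, with uniqueness in $C_tL^2_x\cap L^6_{t,x}$, by the argument of Cazenave and Weissler \cite{CW}. On the circle, Kishimoto \cite{Kishimoto} showed that the solution map cannot be smooth on $L^2$; see also \cite{HK} for $\T^2$. Such results rule out Picard iteration, but they are compatible with uniqueness and continuous dependence. The recent global results \cite{Dodson, SY, GWP} all assume more regularity than $L^2$.

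We show that the logarithm can destroy uniqueness itself. For $U=(u_1,v_1,u_2,v_2)\in\C^4$ and $0<\vep\le 1/4$, let
\[
h(U):=\frac13|U|^6+\vep\Im\big(|u_1|^2\ov{u_1}^2v_1^2+|u_2|^2\ov{u_2}^2v_2^2+2|v_2|^4\ov{u_1}v_1+2|v_1|^4\ov{u_2}v_2\big),
\]
and consider
\begin{equation}\label{nls}
i\partial_tU+\partial_x^2U=F(U),\qquad F:=\partial h/\partial\ov U,\qquad (t,x)\in[0,1]\times\T.
\end{equation}
For $\vep=0$ this is the usual vector equation, with $F(U)=|U|^4U$. The system \eqref{nls} is homogeneous of degree five, Hamiltonian, and gauge and Galilean invariant. It is defocusing, since $h(U)\ge|U|^6/6$. Mass and energy are conserved, so smooth data give global smooth solutions. For $\beta\ge0$ define $H^\beta_{\log}$ by the norm
\[
\nms{f}_{H^\beta_{\log}}^2:=\sum_{n\in\Z}(\log(2+|n|))^{2\beta}|\widehat f(n)|^2,
\]
so that $H^0_{\log}=L^2$. Our main result is the following.

\begin{thm}\label{main}
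Let $0<\vep\le1/4$ and $0\le\beta<1/4$. There are data $\Phi\in H^\beta_{\log}$ of arbitrarily small norm for which \eqref{nls} has two distributional solutions
\[
U,\ \widetilde U\in C([0,1];H^\beta_{\log})\cap L^6([0,1]\times\T),\qquad U(0)=\widetilde U(0)=\Phi,
\]
which do not coincide on any interval $[0,T]$ with $T>0$. Each is a limit in $C([0,1];H^\beta_{\log})$ of smooth solutions of \eqref{nls}. In particular both conserve mass.
\end{thm}

Thus the smooth flow has no continuous extension to a neighborhood of the origin in $L^2$, however short the time. The range of $\beta$ is optimal.

\begin{thm}\label{positive}
If $\beta\ge1/4$, then the smooth flow of \eqref{nls} extends to a Lipschitz map from a neighborhood of the origin in $H^\beta_{\log}$ to $C([0,1];H^\beta_{\log})$.
\end{thm}

Theorem \ref{positive} is a routine consequence of \cite{DFGGL}, included to show sharpness. Theorem \ref{main} shows that no argument valid for all defocusing Hamiltonian quintic systems can reach $L^2$. It does not settle the scalar equation, or the case $\vep=0$. Our construction passes information between scales through the masses of individual components, and in those two cases these masses are conserved.

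Here is the mechanism, and the source of the exponent $1/4$. Take an extremizer for $K(e^\ell)$ with $L^2$ norm $\mu$, and move it to a sparse lattice of frequencies, so that only resonant interactions matter. It then rotates at a rate comparable to $\mu^4K(e^\ell)^6\sim\mu^4\ell$. If $\mu=\ell^{-\beta}$, this rate is unbounded exactly when $\beta<1/4$. When such a wave is placed in $u_1$, it is exponentially unstable in the direction of $v_1$, at a comparable rate. The instability is set off by the average of $|v_2|^4$, and this average does not depend on the frequency at which $v_2$ lives. We stack infinitely many such waves, alternately in $u_1$ and $u_2$. If none is disturbed, then $v_1=v_2=0$ forever. But each one, once disturbed, sets off the one below it, and the delays are summable. A disturbance can therefore arrive from infinite frequency instantly.

The difficulty is that we know very little about a wave after it has become unstable. We handle this by regarding all higher frequencies as an arbitrary random environment, subject only to a few moment bounds. Every estimate is uniform in the environment, so the scales can be removed one at a time.

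The reduction to a resonant system is a familiar idea, see for example \cite{CKSTT}. Designing a nonlinearity to carry out a prescribed cascade is in the spirit of Tao \cite{Tao16, Tao18}. Cascades from infinite frequency were used to prove non-uniqueness by Christ \cite{Christ}, for a much weaker notion of solution, and by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations.

We write $\cL:=i\partial_t+\partial_x^2$ and $\Delta:=\partial_x^2$. The notation $A\lsm B$ means $A\le CB$, where $C$ may depend on $\vep$ and $\beta$ but never on the scales. We write $A\sim B$ if $A\lsm B\lsm A$.

\section{Some linear estimates}\label{linear}
Besides Bourgain's lower bound in \eqref{sharpK}, we use the weak-type estimate \cite[Theorem 1.1]{DFGGL}
\begin{equation}\label{weak}
\nms{e^{it\Delta}f}_{L^{6,\infty}(\T^2)}\lsm\nms f_{2}.
\end{equation}
Integrating over level sets gives the upper bound in \eqref{sharpK}, and also
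\begin{equation}\label{sub}
\nms{e^{it\Delta}f}_{L^{6-\kappa}(\T^2)}\lsm\kappa^{-1/6}\nms f_2\qquad(0<\kappa\le1/2).
\end{equation}
We also use Zygmund's inequality $\nms{e^{it\Delta}f}_{L^4(\T^2)}^4\le2\nms f_2^4$. It holds for vector-valued $f$, because $(n-m,n^2-m^2)$ determines $(n,m)$ when $n\ne m$.

The next lemma says that a potential in $L^{3/2}$ of height $N$ causes growth slower than any power of $N$. No frequency localization is assumed.

\begin{lem}\label{lem:lin}
Let $N\ge10$, $T\le1$ and $w\in C([0,T];L^2)$. Suppose that $|\cL w|\le V|w|+f_1+f_2$ on $[0,T]\times\T$, where $f_1\ge0$ and $0\le V,f_2\le N$. Then
\[
\nms w_{L^\infty_tL^2_x}\lsm(\log N)^{1/3}\exp\Big(C\sqrt{\log N}\iint V^{3/2}\Big)\Big(\nms{w(0)}_2+\nms{f_1}_{L^1_tL^2_x}+\nms{f_2}_{L^{6/5}_{t,x}}+\frac1N\Big).
\]
If $|w|\le N$, the same bound holds for $\nms w_{L^6_{t,x}}$.
\end{lem}

\begin{proof}
Let $\kappa=1/\log N$, $p=6-\kappa$ and $r=p/(p-2)=3/2+O(\kappa)$. For $I=[t_0,t_1]$ put
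\[
\nms w_I:=\nms w_{L^\infty(I;L^2)}+\kappa^{1/6}\nms w_{L^p(I\times\T)}.
\]
By \eqref{sub}, duality, the Christ--Kiselev lemma \cite{CK} and H\"older's inequality, this is finite and
\[
\nms w_I\lsm\nms{w(t_0)}_2+\nms{f_1}_{L^1_tL^2_x}+\kappa^{-1/6}\nms{f_2}_{p'}+\kappa^{-1/3}\nms V_{L^r(I\times\T)}\nms w_I.
\]
Since $N^\kappa\sim1$, we have $V^r\lsm V^{3/2}$. Hence the last term can be absorbed when $\int_I\int V^{3/2}\le c\kappa^{1/2}$. We split $[0,T]$ into $O(1+\kappa^{-1/2}\iint V^{3/2})$ such intervals and iterate. Finally, interpolation with the pointwise bounds gives $\nms{f_2}_{p'}\lsm\nms{f_2}_{6/5}+1/N$, and $\nms w_6\lsm\nms w_p+1/N$ if $|w|\le N$.
\end{proof}

\section{Setting up the scales for the proof of Theorem \ref{main}}\label{setup}

\subsection{The initial data}
Fix $\gamma\in(0,1/20]$ with $\beta<(1-\gamma)/4$, and let $\eta:=10^{-5}$. Let $\ell_0$ be sufficiently large, depending on $\vep$ and $\gamma$, and define
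\[
\ell_{j+1}:=\ell_j^{1/(\eta\gamma)},\qquad\mu_j:=\ell_j^{-(1-\gamma)/4},\qquad\theta_j:=\ell_j^{-\gamma}.
\]
Choose integers $d_j\equiv1\pmod{50}$ with $e^{900\ell_j}\le d_j\le2e^{900\ell_j}$.

We regard $u_j,v_j$ as coordinate functions on $\C^4$, with the index $j$ read modulo $2$. We call $z^{(j)}:=(u_j(z),v_j(z))$ the $j$-th pair of $z$. Note that $h$ is invariant under separate phase rotations of the two pairs. Let $n_j=1$ for $j$ odd and $n_j=7$ for $j$ even. Let $g$ be the map of $\C^4$ which multiplies the $j$-th pair by $e^{2\pi in_j/50}$. A function $f\colon\T\to\C^4$ is \emph{symmetric} if $f(x+2\pi/50)=gf(x)$. Equivalently, $f^{(j)}$ has Fourier support in $n_j+50\Z$ for each $j$.

We need extremizers at scales where $K$ is almost constant.

\begin{lem}\label{lem:ext}
For each $j\ge1$ there are $H_j\le e^{2\ell_j}$, $K_j\sim\ell_j^{1/6}$ and a scalar function $p_j$ with Fourier support in $(n_j+50\Z)\cap[-H_j,H_j]$, such that $\nms{p_j}_2=1$, $\nms{e^{is\Delta}p_j}_{L^6(\T^2)}=K_j$, and
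\begin{equation}\label{nearext}
\nms{e^{is\Delta}w}_{L^6(\T^2)}\le K_j(1+C\ell_j^{-1/2})\nms w_2+e^{-\sqrt{\ell_j}/2}H_j^{-1}\nms{\partial w}_2
\end{equation}
for all $w\in H^1(\T)$ with Fourier support in $n_j+50\Z$.
\end{lem}

\begin{proof}
Write $\ell=\ell_j$, and let $k(H)$ be the best $L^2\to L^6$ constant for frequencies in $(n_j+50\Z)\cap[-H,H]$. The sixth moment is invariant under affine changes of the frequency. So $k(H)=K(M)$, where $M$ is the number of these frequencies. By \eqref{sharpK}, $k(e^{2\ell})\lsm k(e^\ell)$. Pigeonholing among the numbers $\exp(\ell+m\sqrt\ell)$, $0\le m\le\sqrt\ell$, we find $H_j\in[e^\ell,e^{2\ell}]$ with
\[
k(H_je^{\sqrt\ell})\le(1+C\ell^{-1/2})k(H_j).
\]
Let $K_j=k(H_j)$ and let $p_j$ be an extremizer. By a dyadic decomposition and \eqref{sharpK}, the frequencies of $w$ beyond $H_je^{\sqrt\ell}$ contribute $O(\ell^{1/6}e^{-\sqrt\ell}H_j^{-1}\nms{\partial w}_2)$ to the left side of \eqref{nearext}.
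\end{proof}

For $\vartheta\in[0,1]$, let $a_j^\vartheta\colon\T\to\C^4$ have $j$-th pair $\mu_j(\sqrt{1-\vartheta^2}\,p_j,\vartheta p_j)$ and other pair zero. Define the symmetric functions
\[
\Phi_0^0:=0,\qquad\Phi_j^\vartheta(x):=\Phi_{j-1}^0(x)+a_j^\vartheta(d_jx).
\]
The growth rate and the delay at scale $j$ will be
\[
\lambda_j:=\vep\mu_j^4K_j^6\sim\ell_j^\gamma,\qquad\tau_j:=(\log\ell_j)^2/\lambda_j.
\]

\subsection{Environments}
An \emph{environment} is a continuous map $\Xi\colon[0,1]\to L^6(\Omega;\C^4)$, where $\Omega$ is a probability space, such that $g\Xi(t)$ and $\Xi(t)$ have the same law. Sums of environments are always taken to be independent. We put
\[
h_\Xi(t,z):=\E\,h(z+\Xi(t)),\qquad F_\Xi(t,z):=\E\,F(z+\Xi(t))=\partial_{\ov z}h_\Xi(t,z).
\]

If $c_1+7c_2\equiv0\pmod{50}$ and $|c_1|+|c_2|\le6$, then $c_1=c_2=0$. This gives the following rule.
\begin{equation}\label{charge}
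\parbox{0.85\textwidth}{A moment of $\Xi(t)$ of order at most $6$ vanishes unless each pair contributes equally many conjugated and unconjugated factors.}
\end{equation}
Consequently $h_\Xi$ is also invariant under separate phase rotations of the two pairs. Moreover $F_\Xi-F$ is a sum of cubic and linear terms in $z$. Their coefficients are moments of $\Xi(t)$ of order $2$ and $4$ respectively. The equation $\cL U=F_\Xi(t,U)$ is locally well-posed in the algebra $H^1(\T)$, conserves mass, and preserves symmetry.

For $j\ge0$, let $\cE_j$ be the class of environments such that for all $t,t'$,
\begin{equation}\label{class}
\nms{\Xi^{(j+1)}(t)}_{4}\le2\mu_{j+1},\qquad\nms{\Xi^{(j)}(t)}_{4}\le2\mu_{j+2},\qquad\nms{\Xi(t)-\Xi(t')}_{4}\le2^{-j}|t-t'|^{1/3},
\end{equation}
with norms taken in $L^4(\Omega)$. These environments stand for the scales above $j$. We call $\Xi\in\cE_j$ \emph{active} if
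\begin{equation}\label{active}
\int_0^{1/\ell_j}\E\,|v_{j+1}(\Xi(t))|^4\,dt\ge\ell_{j+1}^{-3/2}.
\end{equation}

\subsection{Removing one scale}
For a function $G(s,y)$ on $\T^2$ let
\[
\Pi G:=\int_\T e^{-is\Delta}G(s,\cdot)\,ds.
\]
This is the adjoint of $a\mapsto e^{is\Delta}a$. Given $j\ge1$, $\vartheta\in[0,1]$ and $\Xi\in\cE_j$, we compare the problem
\begin{equation}\label{full}
\cL U=F_\Xi(t,U),\qquad U(0)=\Phi_j^\vartheta,
\end{equation}
with the following system for two symmetric functions $Y(t,x)$ and $a(t,y)$:
\begin{align}
\cL Y&=F_{X+\Xi}(t,Y),&Y(0)&=\Phi_{j-1}^0,\label{low}\\
i\partial_ta&=\Pi F_{Y+\Xi}(t,X),&a(0)&=a_j^\vartheta.\label{high}
\end{align}
Here $X(t,s,y):=(e^{is\Delta}a(t))(y)$. In the subscripts, $X$ and $Y$ are viewed as environments on the probability spaces $\T^2$ and $\T$. Observe that \eqref{low} has the same form as \eqref{full}, with one scale fewer.

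\begin{prop}[Averaging]\label{prop:avg}
The problem \eqref{full} and the system \eqref{low}--\eqref{high} have $H^1$ solutions on $[0,1]$, with the following properties.
\begin{enumerate}[(a)]
\item We have $\nms U_{L^\infty_tH^1_x}\le e^{2000\ell_j}$, and $\nms U_{L^6(I\times\T)}\le(1-2^{-j})|I|^\eta$ for every interval $I\subset[0,1]$.
\item We have $a^{(j+1)}=0$, $\nms{a(t)}_2=\mu_j$, $\nms{\partial_ya(t)}_2\le\mu_jH_j$ and $X+\Xi\in\cE_{j-1}$.
\item We have $\nms{U(t,x)-Y(t,x)-X(t,d_j^2t,d_jx)}_{L^\infty_tL^2_x}\le e^{-2\ell_j}$.
\end{enumerate}
\end{prop}

\begin{prop}[Instability]\label{prop:inst}
Suppose that either $\vartheta=\theta_j$, or $\vartheta=0$ and $\Xi$ is active. Then
\begin{equation}\label{fired}
\max_{0\le t\le\tau_j}\nms{v_j(a(t))}_2\ge\mu_j\theta_j,
\end{equation}
and $X+\Xi$ is an active element of $\cE_{j-1}$.
\end{prop}

These are proved in Sections \ref{sec:avg} and \ref{sec:inst}.

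\section{Propositions \ref{prop:avg} and \ref{prop:inst} imply Theorem \ref{main}}
Let $J\ge1$ and $\vartheta\in\{0,\theta_J\}$. Let $Y_J$ be the smooth solution of \eqref{nls} with data $\Phi_J^\vartheta$. It solves \eqref{full} with $j=J$ and the environment $\Xi_J=0$. We apply Proposition \ref{prop:avg} for $j=J,J-1,\dots,1$. At step $j$ it takes the solution $Y_j$ with environment $\Xi_j$, and produces $X_j$ and the solution $Y_{j-1}$ with environment $\Xi_{j-1}=X_j+\Xi_j$. Since $Y_0=0$,
\[
Y_J=\sum_{j=1}^JD_j,\qquad D_j:=Y_j-Y_{j-1},\qquad\nms{D_j}_{L^\infty_tL^2_x}\le2\mu_j,\qquad\nms{D_j}_{L^\infty_tH^1_x}\le2e^{2000\ell_j}.
\]
Splitting at frequency $e^{4000\ell_j}$ gives $\nms{D_j(t)}_{H^\beta_{\log}}\lsm\ell_j^\beta\mu_j$. These bounds are summable in $j$ and independent of $J$.

For fixed $j$, the equations also bound $\partial_tD_j$ in $L^\infty_tH^{-1}_x$, independently of $J$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(Y_J)$ converges in $C([0,1];H^\beta_{\log})$. Since $\nms{Y_J}_{L^6_{t,x}}\le1$, the limit lies in $L^6_{t,x}$, and the convergence also holds in $L^5_{t,x}$. Hence the limit solves \eqref{nls} in the sense of distributions. For both choices of $\vartheta$ its initial value is
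\[
\Phi(x):=\sum_{j\ge1}a_j^0(d_jx).
\]
The $H^\beta_{\log}$ norm of $\Phi$ is $O(\ell_1^\beta\mu_1)$, which tends to zero as $\ell_0\to\infty$.

Let $U$ be a limit obtained with $\vartheta=0$. Every monomial in $h$ has degree $0$ or at least $2$ in the variables $v_1,v_2$ and their conjugates. So the smooth flow preserves the condition $v_1=v_2=0$, and $v_1(U)=v_2(U)=0$.

Let $\widetilde U$ be a limit obtained with $\vartheta=\theta_J$. By Proposition \ref{prop:inst} and downward induction, $\Xi_{J-1},\dots,\Xi_0$ are all active, and \eqref{fired} holds for every $j\le J$. Project $v_j(Y_J)$ to the frequencies $|n|\ge d_j$. The term $v_j(X_j(t,d_j^2t,d_jx))$ is unchanged. In $L^2$, the contribution of $Y_{j-1}$ is at most $e^{2000\ell_{j-1}}/d_j$, and that of $\sum_{k>j}D_k$ is $O(\mu_{j+1})$. These two quantities and $e^{-2\ell_j}$ are much smaller than $\mu_j\theta_j$. Letting $J\to\infty$, we get
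\[
\max_{0\le t\le\tau_j}\nms{v_j(\widetilde U(t))}_2\ge\frac12\mu_j\theta_j\qquad\text{for every }j\ge1.
\]
As $\tau_j\to0$, the two solutions differ on every interval $[0,T]$. \qed

\section{Averaging: Proof of Proposition \ref{prop:avg}}\label{sec:avg}
We argue by induction on $j$. When $j=1$ we have $Y=0$, which replaces the induction hypothesis. We drop the index $j$ from $\ell,\mu,d,H,K$, and put $N:=e^{2\ell}$. We use freely that the $H^1(\T)$ norm controls the Wiener algebra norm, and hence the supremum norm.

\subsection{Solving the averaged system}
By contraction, \eqref{low}--\eqref{high} has a symmetric local solution in $H^1\times H^1$. It continues as long as this norm stays bounded. The Hamiltonian $\int_{\T^2}h_{Y+\Xi}(t,e^{is\Delta}a)$ of \eqref{high} is invariant under phase rotations of each pair of $a$, and under $a\mapsto e^{is'\Delta}a$. Therefore the mass of each pair and $\nms{\partial_ya}_2$ are conserved. (The identity $\Im\langle\partial_y\Pi F_{Y+\Xi}(t,X),\partial_ya\rangle=0$ follows from the invariance for smooth $a$, and extends to $H^1$ by continuity.) This proves the first three claims in (b).

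Write $a^{(j)}=\mu(p,q)$, $P=e^{is\Delta}p$ and $Q=e^{is\Delta}q$. We identify a pair with the vector in $\C^4$ whose other pair is zero. Then \eqref{high} becomes
\begin{equation}\label{ode}
i\partial_t(p,q)=\mu^4\Pi F(P,Q)+B,\qquad B:=\mu^{-1}\Pi\big(F_{Y+\Xi}(t,X)-F(X)\big).
\end{equation}
We claim that
\begin{equation}\label{odebounds}
\nms{\Pi F(P,Q)}_2\lsm\ell,\qquad\nms B_2\lsm b(t):=1+\nms{Y(t)}_4^4.
\end{equation}
For the first bound, truncate $p$ and $q$ to frequencies at most $e^{40\ell}$. As their $H^1$ norms are $O(N)$, this changes $F(P,Q)$ by $O(N^5e^{-20\ell})$ pointwise. After truncation, the bound follows from duality, H\"older's inequality and \eqref{sharpK}. For the second, recall that $F_{Y+\Xi}-F$ has only linear and cubic terms, with coefficients $O(b)$, and use Zygmund's inequality.

Suppose that $\nms Y_{L^6([0,T]\times\T)}\le2$. For intervals $I\subset[0,T]$, H\"older's inequality gives
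\begin{equation}\label{bint}
\int_Ib\lsm|I|^{1/3}.
\end{equation}
Since $\mu^4\ell=\ell^\gamma$, it follows that
\begin{equation}\label{speed}
\nms{(p,q)(t)-(p,q)(t')}_2\lsm\ell^\gamma|t-t'|+|t-t'|^{1/3}.
\end{equation}
By Zygmund's inequality, $\nms{X(t)}_4\le2^{1/4}\mu$ and
\[
\nms{X(t)-X(t')}_4\le C\mu\ell^\gamma|t-t'|^{1/3}\le2^{-j}|t-t'|^{1/3}.
\]
So $X+\Xi$, held constant after time $T$, belongs to $\cE_{j-1}$. By the induction hypothesis and uniqueness in $H^1$, on $[0,T]$ we have
\begin{equation}\label{Ybounds}
\nms Y_{L^\infty_tH^1_x}\le e^{2000\ell_{j-1}}\le N,\qquad\nms Y_{L^6(I\times\T)}\le(1-2^{1-j})|I|^\eta.
\end{equation}
By a continuity argument the solution exists on $[0,1]$, and (b) and \eqref{bint}--\eqref{Ybounds} hold there.

\subsection{The non-resonant terms}
Let $U_*(t,x):=Y(t,x)+X(t,d^2t,dx)$, and
\[
G(t,x,s,y):=F_\Xi\big(t,Y(t,x)+X(t,s,y)\big).
\]
The average of $G$ in $(s,y)$ is $F_{X+\Xi}(t,Y)$, and its average in $x$ is $F_{Y+\Xi}(t,X)$. Hence
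\[
\cL U_*=F_\Xi(t,U_*)-R(t,x,d^2t,dx),\qquad R:=G-\iint G\,ds\,dy-e^{is\Delta}\Pi\int G\,dx.
\]
By \eqref{charge}, $G(t)$ has mean zero on $\T^3$. So $R$ is obtained from $G$ by deleting the Fourier modes $e^{i(\xi x+ms+ky)}$ with
\begin{equation}\label{resonant}
k=m=0\qquad\text{or}\qquad\xi=m+k^2=0.
\end{equation}

Let $M:=e^{30\ell}$. Define $R^\flat$ in the same way as $R$, after truncating $Y$ and $a$ to frequencies at most $M$. Estimating in the Wiener algebra of $\T^3$ gives
\[
|R-R^\flat|\lsm N^5M^{-1/2}=e^{-5\ell}.
\]
The function $R^\flat$ has $O(M^4)$ Fourier modes, all with $|\xi|,|k|\le5M$. By their equations, the truncations of $Y$ and $a$ are Lipschitz in time with values in the Wiener algebra, with constant $O(M^2N^5)$. Together with the last condition in \eqref{class}, this shows that each Fourier coefficient $c(t)$ of $R^\flat$ satisfies $\nms c_{C^{1/3}}\lsm M^2N^9$.

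Let $Z$ solve $\cL Z=R^\flat(t,x,d^2t,dx)$ with $Z(0)=0$. By Duhamel's formula, each mode contributes at most $|\int_0^tc(t')e^{i\omega t'}dt'|$ to $|Z|$, where
\[
\omega=md^2+(\xi+kd)^2=d^2(m+k^2)+2dk\xi+\xi^2.
\]
If $m+k^2\ne0$, the first term dominates. If $m+k^2=0$, then $k\xi\ne0$ because the modes \eqref{resonant} are absent, and the second term dominates. In both cases $|\omega|\ge d$. Shifting $t'$ by $\pi/\omega$ shows that the integral is $O(\nms c_{C^{1/3}}|\omega|^{-1/3})$. Therefore
\[
|Z|\lsm M^6N^9d^{-1/3}\le e^{-5\ell}.
\]

We also need the $L^6$ norm of the new wave. The function $\int|X(t,s,y)|^6dy$ is $O(N^6)$, and is Lipschitz in $t$ with constant $O(N^{10})$. By \eqref{nearext}, its average in $s$ is $O(\mu^6\ell)$. Splitting $I$ into intervals of length $2\pi/d^2$, we get
\begin{equation}\label{XL6}
\nms{X(t,d^2t,dx)}_{L^6(I\times\T)}\le C\mu\ell^{1/6}|I|^{1/6}+e^{-3\ell}.
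\end{equation}
Note that $\mu\ell^{1/6}\le\ell^{-1/15}$. In particular $\nms{U_*}_{L^6([0,1]\times\T)}\le2$.

\subsection{Comparison with the true solution}
Suppose that $U$ exists on $[0,T]$ and that $\nms U_{L^6([0,T]\times\T)}\le2$. Put $\Lambda:=10+\sup_{t\le T}\nms{U(t)}_{H^1}$. We have $|\cL\partial_xU|\lsm(1+|U|^4)|\partial_xU|$. Lemma \ref{lem:lin} and conservation of mass give
\[
\Lambda\lsm\exp(C\sqrt{\log\Lambda})(1+\nms{\Phi_j^\vartheta}_{H^1})\lsm\Lambda^{1/2}e^{902\ell}.
\]
Hence $\Lambda\le e^{2000\ell}$.

The function $W:=U-U_*-Z$ vanishes at time zero, and satisfies
\[
|\cL W|\lsm(1+|U|^4+|U_*|^4)(|W|+e^{-5\ell}).
\]
All the functions here are bounded by $e^{C\ell}$. A second application of Lemma \ref{lem:lin} gives
\[
\nms W_{L^\infty_tL^2_x}+\nms W_{L^6_{t,x}}\lsm e^{C\sqrt\ell}e^{-5\ell}.
\]
This proves (c) on $[0,T]$. Combining it with \eqref{XL6} and the pointwise bound $|U-Y|\le e^{2001\ell}$, we find for $I\subset[0,T]$ that
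\[
\nms{U-Y}_{L^6(I\times\T)}\le C\ell^{-1/15}|I|^{1/6}+\min(e^{-2\ell},e^{2001\ell}|I|^{1/6})\le2^{-j}|I|^\eta.
\]
In the last step we bounded the minimum by the geometric mean with weights $1-6\eta$ and $6\eta$. With \eqref{Ybounds}, this proves (a) on $[0,T]$. In particular $\nms U_{L^6([0,T]\times\T)}\le1$, and a continuity argument allows us to take $T=1$. \qed

\section{Instability: Proof of Proposition \ref{prop:inst}}\label{sec:inst}
We keep the notation of Section \ref{sec:avg}, and also drop the index from $\theta,\lambda,\tau$. Write $(u,v)$ for the $j$-th pair and $(u',v')$ for the other pair. Components are indicated by subscripts, so that $Y_v=v(Y)$ and so on. The $v$-component of $F$ is
\begin{equation}\label{Fv}
F_v(U)=|U|^4v+i\vep|u|^2u^2\ov v+4\vep|v|^2v\Im(\ov{u'}v')+i\vep|v'|^4u.
\end{equation}
The second term causes the instability, and the last term sets it off.

First we check that \eqref{fired} implies the other claim. Suppose that $\nms{q(t_*)}_2\ge\theta$ with $t_*\le\tau$. By \eqref{speed}, $\nms q_2\ge\theta/2$ on $[t_*,t_*+c\theta^3]$, and this interval lies in $[0,2\tau]\subset[0,1/\ell_{j-1}]$. As $\Xi$ has mean zero, Jensen's inequality gives $\E|X_v+\Xi_v|^4\ge\mu^4\nms q_2^4$. So
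\[
\int_0^{1/\ell_{j-1}}\E|X_v+\Xi_v|^4\,dt\ge c'\mu^4\theta^7=c'\ell^{-1-6\gamma}\ge\ell^{-3/2},
\]
which is \eqref{active} for $\cE_{j-1}$.

If $\vartheta=\theta$, then \eqref{fired} holds at $t=0$. From now on let $\vartheta=0$ and let $\Xi$ be active. We suppose for a contradiction that $\nms q_2\le\theta$ on $[0,\tau]$, and work on this interval. Put $\zeta:=\ell_{j+1}^{-7/4}$. By our choice of scales,
\begin{equation}\label{zeta}
\mu_{j+2}+\mu_{j+1}^8+e^{-\ell_{j-1}}+\ell e^{-\sqrt\ell/2}\le\zeta\le\theta.
\end{equation}
Define
\[
\psi(t):=\Re\langle q,p\rangle,\qquad r(t):=(\nms q_2^2+\zeta^2)^{1/2},\qquad\rho(t):=\max_{[0,t]}r,
\]
and
\[
\alpha(t):=\E|Y_{v'}+\Xi_{v'}|^4,\qquad A(t):=\int_0^t\alpha.
\]
The expectation in $\alpha$ includes the average in $x$. Since $Y$ has mean zero,
\begin{equation}\label{alpha}
\alpha(t)\ge\E|\Xi_{v'}(t)|^4.
\end{equation}

\subsection{The response of the lower scales}
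The lower scales also feel the environment. We must check that their response cannot cancel its effect on scale $j$.

\begin{lem}\label{lem:feedback}
For $t\le\tau$ we have $\nms{Y_v}_{L^6([0,t]\times\T)}\lsm\ell_{j-1}^2(\rho(t)+A(t))$.
\end{lem}

\begin{proof}
Let $w:=(Y_v,Y_{v'})$, so that $w(0)=0$. Every monomial in $F_v$ and $F_{v'}$ has a factor among $v,v'$ and their conjugates. When we expand \eqref{low}, this factor comes from $Y$ or from $X+\Xi$. We have $\nms{X_v+\Xi_v}_4\lsm r$ by \eqref{class} and \eqref{zeta}. By \eqref{charge}, a nonzero moment containing $(X+\Xi)_{v'}=\Xi_{v'}$ contains a second factor from the same pair, so it is $O(\mu_{j+1}^2)$. Hence
\[
|\cL w|\lsm(1+|Y|^4)|w|+(1+|Y|^3)(r+\mu_{j+1}^2).
\]
We apply Lemma \ref{lem:lin}, with $e^{C\ell_{j-1}}$ as the pointwise bound. By \eqref{Ybounds}, the exponential factor is at most $\exp(C\ell_{j-1}^{1/2}\tau^{6\eta})$. This is $O(1)$, because $\ell_{j-1}=\ell^{\eta\gamma}$. Therefore
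\begin{equation}\label{wbound}
\nms w_{L^6([0,t]\times\T)}\lsm\ell_{j-1}^{1/3}(\rho(t)+\mu_{j+1}^2).
\end{equation}

Now consider $Y_v$ alone. The first three terms of \eqref{Fv} contain $v$ or $\ov v$. By \eqref{charge}, the last one contributes $i\vep Y_u$ times the average of $|Y_{v'}+\Xi_{v'}|^4$ over $\Omega$. Using \eqref{alpha}, we get
\[
|\cL Y_v|\lsm(1+|Y|^4)|Y_v|+\alpha|Y|+(1+|Y|^3)r+|Y||w|^4.
\]
On $[0,t]$, conservation of mass gives $\nms{\alpha Y}_{L^1_tL^2_x}\le A(t)$. By \eqref{wbound} and \eqref{zeta}, the last two terms have $L^{6/5}$ norm
\[
\lsm\rho+\ell_{j-1}^{4/3}(\rho^4+\mu_{j+1}^8)\lsm\ell_{j-1}^{4/3}\rho.
\]
The claim follows from Lemma \ref{lem:lin}.
\end{proof}

\subsection{The wave remains a near-extremizer}
The next lemma is an approximate Euler--Lagrange equation. It is all we need to know about the shape of $p(t)$.

\begin{lem}\label{lem:EL}
On $[0,\tau]$ we have $\nms P_6\le K(1+C\ell^{-1/2})$, $\nms Q_6\le K(1+C\ell^{-1/2})r$, and
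\[
\Re\int_{\T^2}|P|^4Q\ov P=K^6\big(\psi+O(\tau^{1/6}r)\big).
\]
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{nearext} and \eqref{zeta}, because $\nms{\partial p}_2,\nms{\partial q}_2\le H$.

The quantity $\int h(P,Q)$ equals $K^6/3$ at time zero. The first term of \eqref{ode} conserves it, so its derivative is $O(\ell b)$ by \eqref{odebounds}. Also
\[
h(P,Q)=\tfrac13|P|^6+O(|Q|^2(|P|+|Q|)^4).
\]
Recall that $K^6\sim\ell$, and note that $r^2+\ell^{-1/2}\lsm\tau^{1/3}$. Using \eqref{bint}, we obtain $\nms P_6^6\ge K^6(1-C\tau^{1/3})$.

Now let $z=\pm\tau^{1/6}/r$. Then $\nms{p+zq}_2^2\le1+2z\psi+\tau^{1/3}$, $|z\psi|\le\tau^{1/6}$ and $|z|\le1/\zeta$. By convexity, \eqref{nearext} and \eqref{zeta},
\[
\nms P_6^6+6z\Re\int|P|^4Q\ov P\le\nms{P+zQ}_6^6\le K^6(1+6z\psi+C\tau^{1/3}).
\]
The two choices of sign give the claim.
\end{proof}

\subsection{Two differential inequalities}
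We expand the $v$-component of $B$ using \eqref{Fv}. By \eqref{charge}, the last term of \eqref{Fv} contributes exactly $i\vep\alpha p$. Every other contribution is linear or cubic in $(P,Q)$. It contains either a factor $Q$ or a factor $Y_v+\Xi_v$, possibly conjugated. The inequalities of H\"older and Zygmund give
\[
\nms{B_v-i\vep\alpha p}_2\lsm b\nms q_2+b^{3/4}\nms{Y_v+\Xi_v}_4\lsm br+b^{3/4}\nms{Y_v}_4.
\]
For the quintic part of \eqref{ode} we have
\[
F_u(P,Q)=|P|^4P+O(|Q|^2(|P|+|Q|)^3),\qquad F_v(P,Q)=(|P|^2+|Q|^2)^2Q+i\vep|P|^2P^2\ov Q.
\]

In $\dot\psi=\Re\langle\dot q,p\rangle+\Re\langle q,\dot p\rangle$, the contributions of $|P|^4Q$ and $|P|^4P$ cancel. Hence
\[
\dot\psi=\vep\mu^4\Re\int|P|^4Q\ov P+\vep\alpha\nms p_2^2+O(\lambda r^2+br+b^{3/4}\nms{Y_v}_4).
\]
In $r\dot r=\Re\langle\dot q,q\rangle$, the term $(|P|^2+|Q|^2)^2Q$ contributes nothing. Hence
\[
r\dot r\le\vep\mu^4\nms P_6^4\nms Q_6^2+\vep\alpha r+Cr(br+b^{3/4}\nms{Y_v}_4).
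\]
Lemma \ref{lem:EL} now shows that $\psi$ and $r$ grow at the same rate $\lambda=\vep\mu^4K^6$:
\begin{equation}\label{diffineq}
\dot\psi\ge\lambda\psi+\frac\vep2\alpha-E,\qquad\dot r\le\lambda r+\alpha+E,
\end{equation}
where $E:=C(\lambda\tau^{1/6}+b)r+Cb^{3/4}\nms{Y_v}_4$. By \eqref{bint}, H\"older's inequality and Lemma \ref{lem:feedback},
\begin{equation}\label{Eint}
\int_0^tE\le C\big(\lambda\tau^{7/6}+\tau^{1/3}+\tau^{1/4}\ell_{j-1}^2\big)(\rho(t)+A(t))\le\ell^{-\gamma/7}(\rho(t)+A(t)).
\end{equation}

\subsection{Integrating the inequalities}
Let
\[
S(t):=\zeta e^{\lambda t}+\int_0^te^{\lambda(t-t')}\alpha(t')\,dt',\qquad m:=\max_{[0,\tau]}\frac rS.
\]
The function $e^{-\lambda t}S(t)$ is nondecreasing, and $\rho+A\le(1+m)S$. Integrating by parts and using \eqref{Eint}, we get
\[
\int_0^te^{\lambda(t-t')}E(t')\,dt'\le\delta(1+m)S(t),\qquad\delta:=\ell^{-\gamma/7}(1+(\log\ell)^2).
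\]
Since $r(0)=\zeta$, the second inequality in \eqref{diffineq} gives $m\le1+\delta(1+m)$. So $m\le2$. Since $\psi(0)=0$, the first inequality then gives
\[
\psi(\tau)\ge\frac\vep2\big(S(\tau)-\zeta e^{\lambda\tau}\big)-3\delta S(\tau).
\]

Finally we use that $\Xi$ is active. We have $1/\ell\le\tau$ and $\lambda/\ell\le1/2$. So \eqref{active} and \eqref{alpha} give $e^{-\lambda\tau}S(\tau)\ge\frac12\ell_{j+1}^{-3/2}$, which is much larger than $\zeta$. Therefore
\[
\psi(\tau)\ge\frac\vep4S(\tau)\ge\frac\vep8\,\ell^{-3/(2\eta\gamma)}e^{(\log\ell)^2}>1.
\]
This is impossible, because $\nms p_2^2+\nms q_2^2=1$. The proofs of Proposition \ref{prop:inst} and Theorem \ref{main} are complete. \qed

\section{Sharpness: Proof of Theorem \ref{positive}}
Let $P_{\le k}$ be a smooth Fourier cutoff, equal to $1$ for $|n|\le2^{2^k}$ and to $0$ for $|n|\ge2\cdot2^{2^k}$. Let $P_0=P_{\le0}$ and $P_k=P_{\le k}-P_{\le k-1}$. For $w,U\in C([0,1];L^2)$ define
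\[
\nms w_{\mathcal S}:=\nms w_{L^\infty_tL^2_x}+\sup_{0<\kappa\le1/2}\kappa^{1/6}\nms w_{L^{6-\kappa}_{t,x}},\qquad\nms U_{\mathcal X}^2:=\sum_{k\ge0}4^{\beta k}\nms{P_kU}_{\mathcal S}^2.
\]
Then $\mathcal X$ embeds in $C([0,1];H^\beta_{\log})\cap L^5_{t,x}$. By \eqref{sub}, $\nms{e^{it\Delta}f}_{\mathcal X}\lsm\nms f_{H^\beta_{\log}}$. Let $\mathcal D$ be the Duhamel operator. We claim that if $w_i=P_{k_i}U_i$ for $1\le i\le5$, then
\begin{equation}\label{multi}
\nms{\mathcal DP_{k_0}(w_1\cdots w_5)}_{\mathcal S}\lsm2^{\min(k_0,\dots,k_5)}\prod_{i=1}^5\nms{w_i}_{\mathcal S},
\end{equation}
and that the same holds if some factors on the left are conjugated.

Let $k$ be the minimum in \eqref{multi}, let $\kappa=2^{-k-1}$, and define $r$ by $1/r+5/(6-\kappa)=1$. Then $r\le6+10\kappa$. If $w$ has frequencies at most $2\cdot2^{2^k}$, then $\nms w_\infty\lsm2^{2^k}\nms w_{\mathcal S}$. By interpolation, $\nms w_r\lsm\kappa^{-1/6}\nms w_{\mathcal S}$. Duality and the Christ--Kiselev lemma give
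\[
\nms{\mathcal DG}_{\mathcal S}\lsm\kappa^{-1/6}\nms G_{(6-\kappa)'},\qquad\nms{\mathcal DP_kG}_{\mathcal S}\lsm\kappa^{-1/6}\nms G_{r'}.
\]
Now \eqref{multi} follows from H\"older's inequality, with exponent $r$ for the smallest of the six indices and $6-\kappa$ for the other five.

Arrange the indices as $k^{(1)}\ge\dots\ge k^{(6)}$. The left side of \eqref{multi} vanishes unless $k^{(1)}-k^{(2)}=O(1)$. In that case, since $\beta\ge1/4$,
\[
2^{k^{(6)}}2^{\beta(k_0-k_1-\dots-k_5)}\lsm2^{k^{(6)}-\beta(k^{(3)}+\dots+k^{(6)})}\le2^{-(k^{(3)}-k^{(6)})/4}.
\]
After dualizing the $\ell^2$ sum in $k_0$, we sum the two largest indices by Cauchy--Schwarz and the other four using this decay. This proves $\nms{\mathcal D(U_1\cdots U_5)}_{\mathcal X}\lsm\prod_i\nms{U_i}_{\mathcal X}$, again with conjugates allowed on the left.

The contraction principle now gives a Lipschitz solution map on a small ball of $H^\beta_{\log}$. For a smooth solution, the $\mathcal X$ norm on $[0,T]$ is finite and continuous in $T$. By the same estimate it stays small if the data are small. So the map agrees with the smooth flow. \qed

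\end{document}
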